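\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Comment on the grand ensemble for the diluted Ising model:\\
hidden variables cannot restore it\\ below the pure critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The purpose of this Comment is to show that the quenched diluted Ising model has no annealed description at any temperature below the critical temperature of the pure model. This remains true when hidden degrees of freedom are coupled quasilocally to the spins, and the threshold is exact.

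Recall the setting of the grand ensemble approach of Morita \cite{Mor} and K\"uhn \cite{Kuhn}. Each site of $\Z^d$, $d\ge2$, is occupied ($n_x=1$) independently with probability $p\in(0,1)$. The occupied sites carry Ising spins, with ferromagnetic nearest-neighbor coupling at inverse temperature $\beta\in(0,\infty)$ and no field. Put $\xi_x=n_x\sigma_x\in S=\{0,1,-1\}$. The quenched measure $K$ is the law of $\xi$ under $P(dn)\mu_n(d\sigma)$, where $\mu_n$ is any measurable choice of a Gibbs state on the occupied sites.

For finite $W\subset\Z^d$ let $Z(W)$ and $\av\cdot_W$ be the Ising partition function and state on $W$ with free boundary conditions, and let $e(W)$ be the number of bonds in $W$. If a finite set $\Lambda$ contains $W$ and all its neighbors, then
\begin{equation}\label{weight}
K(\xi=1\text{ on }W,\ \xi=0\text{ on }\Lambda\setminus W)
=p^{|W|}(1-p)^{|\Lambda\setminus W|}\,\frac{e^{\beta e(W)}}{Z(W)} .
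\end{equation}
The approach treats such weights as Boltzmann weights of an annealed system. To do so, it expands $\log Z(W)$ into a ``disorder potential''.

Van Enter, K\"ulske and Maes \cite{EKM} objected that at low temperature there is no absolutely summable potential of this kind, so that $K$ is non-Gibbsian. For large $\beta$ this was proved in \cite{EMSS} for small $p$, and in \cite{Ku1} for all $p$. An almost surely convergent potential always exists, and a better one exists if correlations are assumed to decay uniformly in the disorder \cite{Ku2}. K\"uhn and Mazzeo \cite{KM} replied that the finite-order approximations remain well-defined variational bounds. For the random field model it was found later that the joint measures can even violate the variational principle \cite{KLR}; see the review \cite{EK}.

These results do not locate the temperature at which the potential is lost. Nor do they exclude an annealed description. The renormalized measures of \cite{EFS}, to which $K$ is compared in \cite{EKM}, are non-Gibbsian, and yet each is a marginal of an ordinary equilibrium system. One could likewise hope to produce the factor $1/Z(W)$ by summing over auxiliary fields. To our knowledge this possibility has not been examined. We formalize it as follows, writing $|\cdot|$ for the maximum norm on $\Z^d$.

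\begin{definition}
Let $(\tau,\xi)$ be a random pair, where $\tau$ takes values in an arbitrary measurable space. Suppose that the law of $\xi_x$ given $\tau$ and $(\xi_y)_{y\ne x}$ has a strictly positive version $\gamma_x(\cdot\mid\tau,\xi)$. Put
\[
g_x^s(\tau,\xi)=\gamma_x(s\mid\tau,\xi)/\gamma_x(\xi_x\mid\tau,\xi).
\]
For $z\neq0$ let $\delta(z)\in[0,\infty]$ be the supremum of $|\log g_x^s(\tau,\xi)-\log g_x^s(\tau,\xi')|$ over all $x,s,\tau$ and all $\xi,\xi'$ that differ only at $x+z$. The pair is a \emph{hidden Gibbs representation} of the law of $\xi$ if
\begin{itemize}
\item[(H1)] there is $M<\infty$ with $\E[(g_x^s)^2\mid F]\le M$ for all $x$, $s$ and all cylinder events $F$ of $\xi$;
\item[(H2)] $\delta(z)\to0$ as $|z|\to\infty$.
\end{itemize}
The representation is \emph{summable} if $\sum_{|z|\ge r}\delta(z)<\infty$ for some $r$.
\end{definition}

Nothing is assumed about the law of $\tau$, which may have phase transitions or long-range interactions of its own. Condition (H1) prevents $\tau$ from being essentially a copy of $\xi$. Condition (H2) says that distant visible variables do not interact directly. The definition covers the usual sources of non-Gibbsian measures.

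\begin{proposition}\label{examples}
If a field $\xi\in S^{\Z^d}$ of full support arises in one of the following ways, then its law has a hidden Gibbs representation.
\begin{itemize}
\item[(a)] $\xi_x=\pi(X_x)$ for a measurable map $\pi$. Here $X$ is a Gibbs field with any standard Borel spin space and a priori probability measure, for a translation invariant potential with $\sum_{A\ni0}\|\Phi_A\|_\infty<\infty$.
\item[(b)] Given some random object $\tau$, the $\xi_x$ are independent and take each value with probability at least $\varepsilon>0$.
\item[(c)] $\xi_x=\pi(X_x(T))$ with $T>0$. Here $X(\cdot)$ is an interacting particle system with finitely many states per site, started from any law. Its jumps are single-site, and all their rates have finite range and lie between two positive constants.
\end{itemize}
The representation is summable in cases (b) and (c), and in case (a) if $\sum_{A\ni0}|A|\,\|\Phi_A\|_\infty<\infty$.
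\end{proposition}

Case (a) includes annealed systems whose extra fields have been summed out. It also includes all block-spin transformations with disjoint blocks: take for $X_x$ a block together with its image spin. Case (b) includes Kadanoff transformations of arbitrary measures, and stationary measures of probabilistic cellular automata with positive rates. Case (c) includes steady states of irreversible dynamics and the evolved measures of \cite{EFHR}. Having no hidden Gibbs representation is thus much stronger than being non-Gibbsian.

Let $\beta_c$ be the critical inverse temperature of the \emph{pure} model on $\Z^d$.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<p<1$.
\begin{itemize}
\item[(i)] If $\beta>\beta_c$, then $K$ has no hidden Gibbs representation. More precisely, there is $c=c(\beta,d)>0$ such that (H1) forces $\limsup_{|z|\to\infty}\delta(z)\ge c$.
\item[(ii)] If $\beta=\beta_c$, then $K$ is Gibbsian. In $d=2$ it has no summable hidden Gibbs representation.
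\item[(iii)] If $\beta<\beta_c$, then $K$ is Gibbsian for a translation invariant potential $\Phi$, supported on connected sets, with
\[
\|\Phi\|_\kappa:=\sum_{A\ni0}e^{\kappa|A|}\|\Phi_A\|_\infty<\infty\quad\text{for some }\kappa>0 .
\]
Moreover, for some $\theta>0$, $K$ is obtained from a translation invariant probability measure by resampling each site uniformly from $S$, independently with probability $\theta$.
\end{itemize}
In particular, $K$ is Gibbsian if and only if it has a hidden Gibbs representation, if and only if $\beta\le\beta_c$.
\end{theorem}

The threshold does not depend on $p$. The obstruction is therefore present in the whole Griffiths region as well as in the ferromagnetic phase. Throughout this range $K$ is neither a renormalized Gibbs measure as in (a) nor a stochastically evolved or stationary measure as in (b) or (c). In two dimensions, the case studied by K\"uhn, $K$ arises as in (b) or (c) exactly when $\beta<\beta_c$.

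The definition does not cover hard constraints on the hidden variables, or deterministic rules with overlapping blocks. For finite-state, finite-range systems these can be excluded too, at every temperature. This strengthens the fact that $K$ is not Markovian \cite{EMSS}.

\begin{theorem}\label{finite}
Let $d\ge2$, $0<p<1$ and $\beta>0$. Let $X$ be a finite-range Markov random field on $\Z^d$ with finitely many states, not necessarily of full support. Let each $\xi_x$ be a function of the values of $X$ within a fixed distance of $x$. Then the law of $\xi$ is not $K$.
\end{theorem}

We use the Griffiths and FKG inequalities and the random-cluster representation freely \cite{Gri}. Put $t=\tanh\beta$ and $\Lambda_r=[-r,r]^d\cap\Z^d$. Let $m_r(\beta)$ be the magnetization at the origin of the pure model in $\Lambda_r$ with plus boundary conditions. It tends to zero for $\beta\le\beta_c$ \cite{Yang,ADS}, and exponentially fast for $\beta<\beta_c$ \cite{ABF,DRT}. We write $\xi^{x,s}$ for $\xi$ with the value at $x$ replaced by $s$.

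\medskip
We begin with the negative statements. The mechanism of \cite{EMSS} is that a site bridging two large ordered clusters feels whether they are already joined elsewhere. We use many bridges at once. The factor $1/Z$ makes any two of them repel by a fixed amount. Hidden variables cannot do this, because a large family of random variables with bounded variances cannot be uniformly negatively correlated. The first lemma holds for any measure $K$.

\begin{lemma}\label{positivity}
Suppose that $(\tau,\xi)$ satisfies (H1) and that $\xi$ has law $K$. Let $F$ be a cylinder event of positive probability which prescribes $\xi$ on $\Lambda$, let $B\subset\Lambda$, and let $s\in S$. Let $F^x$ and $F^{xy}$ be obtained by changing the prescribed value to $s$ at $x$, respectively at $x$ and $y$. Then $\rho_x=K(F^x)/K(F)$ and $\rho_{xy}=K(F^{xy})/K(F)$ satisfy
\begin{equation}\label{key}
\Big(\sum_{x\in B}\rho_x\Big)^2\le M|B|+\sum_{x,y\in B,\ x\ne y}e^{\delta(y-x)}\rho_{xy},
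\end{equation}
provided that the values of $\delta$ which occur are finite.
\end{lemma}

\begin{proof}
Write $g_x=g_x^s$. Conditioning on $\tau$ and on $\xi$ off $x$ gives, for any $f\ge0$,
\[
\E[1_{F^x}f(\tau,\xi)]=\E[1_F\,g_x(\tau,\xi)f(\tau,\xi^{x,s})].
\]
Hence $\rho_x=\E[g_x\mid F]$. Applying the identity twice gives
\[
\rho_{xy}=\E[g_y(\tau,\xi)\,g_x(\tau,\xi^{y,s})\mid F]\ge e^{-\delta(y-x)}\,\E[g_xg_y\mid F].
\]
Now use $\E[\sum_Bg_x\mid F]^2\le\E[(\sum_Bg_x)^2\mid F]$, and bound the diagonal terms by (H1).
\end{proof}

\begin{lemma}\label{surface}
For $\beta>\beta_c$ there is $a>0$ with the following property. Every finite subset $I$ of the line $\Z e_1+e_d$ lies in a finite $V\subset\{x_d\ge1\}$ such that $\av{\sigma_x\sigma_y}_V\ge a$ for all $x,y\in I$.
\end{lemma}

\begin{proof}
For $d\ge3$ we use Bodineau's slab theorem \cite{Bod}, reproved in \cite{Sev}. It gives $L$ and $a_0>0$ such that $\av{\sigma_0\sigma_x}_{\Sigma_N}\ge a_0$ for all $N$ and all $x\in\Sigma_N=[-L,L]^{d-2}\times[-N,N]^2$. By Griffiths' inequality, all pair correlations in $\Sigma_N$ are at least $a_0^2$. Take for $V$ a congruent copy of $\Sigma_N$ in the half-space, with a face in the layer $x_d=1$ that contains $I$.

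Let $d=2$. Correlations increase with $V$, so it suffices to treat one pair $x,y$. Join them by a tent-shaped path, which goes up one diagonal staircase and down another. Let $V$ be a very large rectangle with its bottom side on the line. The $i$-th edge of the path, counted from the nearer end, has distance at least $i/2-2$ from the boundary of $V$.

Consider the free random-cluster measure on $V$. If $x$ and $y$ are not connected, a dual-open circuit separates them. It crosses the tent and also the bottom side, so it passes through the outer face. For an edge $e$ of the tent, let $A_e$ be the increasing event that no dual-open path crosses $e$ and reaches the outer face. Then $\bigcap_eA_e$ implies that $x$ and $y$ are connected.

Each $A_e$ has probability at least $t$, since it holds when $e$ is open. The dual measure is wired, at an inverse temperature $\beta^*<\beta_c$. By the exponential decay of $m_r(\beta^*)$, the event $A_e$ for the $i$-th edge has probability at least $1-Ce^{-c'i}$. The FKG inequality gives
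\[
\av{\sigma_x\sigma_y}_V\ge\prod_{i\ge1}\max(t,1-Ce^{-c'i})^2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $r\ge2$ such that $\delta_r:=\sup_{|z|\ge r}\delta(z)$ is finite; if there is no such $r$, there is nothing to prove. Let $B=\{re_1,2re_1,\dots,kre_1\}$. Take $V$ from Lemma \ref{surface} with $I=B+e_d$. Let $V'$ be its mirror image in the plane $x_d=0$, and put $W=V\cup V'$. Let $F$ be the event in \eqref{weight}, with $\Lambda$ containing $W\cup B$ and all its neighbors, and take $s=1$.

A site $x\in B$ has exactly the two neighbors $x\pm e_d$ in $W\cup B$. Summing over its spin produces the factor
\[
2\cosh^2\!\beta\;(1+t^2\sigma_{x+e_d}\sigma_{x-e_d}).
\]
Under $\av\cdot_W$ the spins in $V$ are independent of those in $V'$, and all have mean zero. Therefore
\begin{align*}
Z(W\cup\{x\})&=2\cosh^2\!\beta\;Z(W),\\
Z(W\cup\{x,y\})&=(2\cosh^2\!\beta)^2\,Z(W)\,\big(1+t^4\av{\sigma_{x+e_d}\sigma_{y+e_d}}_V^2\big).
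\end{align*}
By \eqref{weight},
\[
\rho_x=\lambda:=\frac{p}{1-p}\,\frac{e^{2\beta}}{2\cosh^2\beta},\qquad
\rho_{xy}\le\frac{\lambda^2}{1+t^4a^2}.
\]
So \eqref{key} yields
\[
k^2\lambda^2\le Mk+\frac{k^2\lambda^2e^{\delta_r}}{1+t^4a^2}.
\]
Letting $k\to\infty$ gives $\delta_r\ge\log(1+t^4a^2)$, for every $r$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}(ii)]
Let $d=2$ and $\beta=\beta_c$, and suppose that a summable representation exists. We now use vacancies in place of bridges. Take $W=\Lambda_N$, $\Lambda=\Lambda_{N+1}$, $s=0$ and $B=r\Z^2\cap\Lambda_L$, where $r$ is large and fixed and $N>L$.

Put $f_x=\exp(-\beta\sigma_x\sum_{y\sim x}\sigma_y)$. For distinct $x,y\in B$ we have $2Z(W\setminus\{x\})=Z(W)\av{f_x}_W$ and $4Z(W\setminus\{x,y\})=Z(W)\av{f_xf_y}_W$. Hence
\[
\rho_x=\frac{2(1-p)e^{-4\beta}}{p\av{f_x}_W},\qquad
\rho_{xy}=\frac{\rho_x\rho_y}{1+u_{xy}},\qquad
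1+u_{xy}:=\frac{\av{f_xf_y}_W}{\av{f_x}_W\av{f_y}_W}\le e^{8\beta}.
\]
The quantity $\log(1+u_{xy})$ is the mixed second difference of the log partition function when the four bonds at $x$ and the four bonds at $y$ are switched off. Switching them off one at a time writes it as a sum of sixteen mixed differences for pairs of bonds. Each is nonnegative by Griffiths' second inequality. Let the bonds with energies $\epsilon_x=\sigma_x\sigma_{x+e_1}$ and $\epsilon_y=\sigma_y\sigma_{y+e_1}$ go first, and keep only their term. This gives
\[
1+u_{xy}\ge\frac{\av{(1-t\epsilon_x)(1-t\epsilon_y)}_W}{\av{1-t\epsilon_x}_W\av{1-t\epsilon_y}_W}
\ge1+t^2\,\mathrm{Cov}_W(\epsilon_x,\epsilon_y).
\]
Let $N\to\infty$. Then $\rho_x$ tends to some $\rho>0$ which does not depend on $x$. The critical energy--energy correlation in the plane is asymptotic to a positive multiple of $|x-y|_2^{-2}$ (see \cite{Hecht}, or the unperturbed case of \cite{GGM}). So in the limit $u_{xy}\ge c'|x-y|^{-2}$, provided that $r$ is large. Inequality \eqref{key} now gives
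\[
\frac{M|B|}{\rho^2}\ge\sum_{x\ne y}\Big(1-\frac{e^{\delta(y-x)}}{1+u_{xy}}\Big)
\ge e^{-8\beta}\sum_{x\ne y}u_{xy}-\sum_{x\ne y}\big(e^{\delta(y-x)}-1\big).
\]
On the right, the first sum is at least $c''|B|\log L$ and the second is at most $C|B|$. This is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We use the classical rank bound for functions of finite Markov chains \cite{Gil}, in its lattice form. Let
\[
\Delta=[-L-1,-1]\times[-1,4L]^{d-1},\qquad \Delta'=[0,L+1]\times[-1,4L]^{d-1}.
\]
By the Markov property, $\xi_\Delta$ and $\xi_{\Delta'}$ are independent given $X$ on a shell of fixed thickness around the boundary of $\Delta$. The matrix of their joint probabilities therefore has rank at most $\exp(CL^{d-1})$.

For each $j\in\{0\}\times\{0,4,\dots,4(L-1)\}^{d-1}$ choose $k_j,l_j\in\{1,\dots,L\}$. Take the boundary of the rectangle $[-k_j,l_j]\times[0,2]$ in the first two coordinates, and translate it by $j$. These are mutually non-adjacent cycles without chords, of lengths $2k_j+2l_j+4$. Let $W$ be their union. Then $W\cap\Delta$ depends only on $k=(k_j)$, and $W\cap\Delta'$ only on $l=(l_j)$.

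A cycle of length $\ell$ has partition function $(2\cosh\beta)^\ell(1+t^\ell)$. So the probability \eqref{weight}, with $\Lambda=\Delta\cup\Delta'$, has the form
\[
\varphi(k)\,\varphi'(l)\prod_j\frac1{1+t^{2k_j+2l_j+4}},\qquad\varphi,\varphi'>0 .
\]
Up to diagonal factors, this is the $L^{d-1}$-fold tensor power of an $L\times L$ Cauchy matrix, which is invertible because $0<t<1$. Its rank is $\exp(L^{d-1}\log L)$, and this exceeds the bound for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Case (b) is immediate, with $M=\varepsilon^{-2}$ and $\delta=0$.

The other two cases share a construction. Suppose that $\xi_x=\pi(X_x)$. Suppose also that, given some data $\tau_0$ and the other spins, $X_x$ has law proportional to $e^{-H_x(X)}\alpha_x(dX_x)$, where $\alpha_x$ is a probability measure with $\alpha_x(\pi=s)\ge\varepsilon$ for all $s$. Put $Y_x^{\xi_x}=X_x$. For $s\ne\xi_x$ draw $Y_x^s$ independently from $\alpha_x(\cdot\mid\pi=s)$, and let $\tau=(\tau_0,Y)$. Given the variables at the other sites, the pair $(\xi_x,Y_x)$ has an explicit density with respect to counting measure times $\bigotimes_s\alpha_x(\cdot\mid\pi=s)$. From it one reads off
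\begin{equation}\label{lift}
\gamma_x(s\mid\tau,\xi)\propto\alpha_x(\pi=s)\,\exp\Big(-H_x\big(Y_x^s,(Y_y^{\xi_y})_{y\ne x}\big)\Big).
\end{equation}

In case (a), $\alpha_x$ is the a priori measure, and $\alpha_x(\pi=s)>0$ because $\xi$ has full support. The function $H_x=\sum_{A\ni x}\Phi_A$ is bounded, which gives (H1). Also $\delta(z)\le4\sum_{A\ni0,z}\|\Phi_A\|_\infty$, which gives the remaining claims.

In case (c), take $\tau_0=X(0)$, and let the spin at $x$ be the trajectory of that site on $[0,T]$. Let $\alpha_x$ be the law of the chain which starts at $X_x(0)$ and has all jump rates equal to $1$. Let $R$ be the range, and replace the rates at the sites of $x+\Lambda_R$ by $1$. In the modified process, given $\tau_0$, the trajectory at $x$ has law $\alpha_x$ and is independent of the others.

By Girsanov's formula, the original process has a density $e^{-H_x}$ with respect to the modified one. Here $H_x$ depends only on the trajectories in $x+\Lambda_{2R}$, so $\delta(z)=0$ for $|z|>2R$. Moreover
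\[
|H_x|\le C_0(1+N_x+N_x'),\qquad N_x'=\sum_{0<|y-x|\le R}N_y,
\]
where $N_y$ is the number of jumps at $y$.

It remains to check (H1). Under $\alpha_x(\cdot\mid\pi=s)$ the number of jumps has all exponential moments. By \eqref{lift} and H\"older's inequality, it is enough to bound $U=\sup_y\E[e^{bN_y}\mid F]$ uniformly in $F$, for $b=4C_0|\Lambda_R|$. This supremum is finite, since $N_y$ is dominated by a Poisson variable.

Given $\tau_0$, $\xi_y$ and the other trajectories, the bound on $H_y$ shows that $e^{bN_y}$ has conditional mean at most $C_1e^{2C_0N_y'}$. The event $F$ is measurable with respect to this conditioning. H\"older's inequality thus gives $U\le C_1U^{1/2}$, and so $U\le C_1^2$.
\end{proof}

\medskip
We turn to the positive statements, which show that the threshold cannot be moved.

\begin{proof}[Proof that $K$ is Gibbsian for $\beta\le\beta_c$]
By Griffiths' inequality, every plus magnetization on the occupied sites is at most $\lim_rm_r=0$. So $\mu_n$ is unique for every $n$. Write $n\setminus x$ for $n$ with the site $x$ vacated, and put
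\[
h_x=\sum_{y\sim x}\xi_y,\qquad\psi_x(n)=\mu_{n\setminus x}(2\cosh\beta h_x).
\]
By uniqueness, the state with $x$ occupied is obtained from $\mu_{n\setminus x}$ by adding a spin with weight $e^{\beta\xi_xh_x}/\psi_x(n)$. As in \cite{Ku2}, it follows that the conditional probabilities of $\xi_x=s$ under $K$ are proportional to
\begin{equation}\label{kernel}
1-p\quad(s=0),\qquad p\,e^{\beta sh_x}/\psi_x(n)\quad(s=\pm1).
\end{equation}
Suppose that $n$ and $n'$ agree on $x+\Lambda_r$. In this box, both $\mu_{n\setminus x}$ and $\mu_{n'\setminus x}$ lie stochastically between the same two finite-volume states, with minus and plus boundary conditions. Monotone coupling and Griffiths' inequality give $|\psi_x(n)-\psi_x(n')|\le Cm_{r-1}$. The kernels \eqref{kernel} are thus positive and continuous, so $K$ is Gibbsian \cite{Koz,Geo}.
\end{proof}

This completes (ii), and it gives the last sentence of Theorem \ref{main}. Indeed, suppose that $K$ is Gibbsian, at any $\beta$. On the dense set of configurations with finitely many occupied sites, its continuous kernels are determined by the weights of isolated clusters. They are therefore translation invariant. By compactness they satisfy (H1) and (H2) with a constant $\tau$, and (i) forces $\beta\le\beta_c$.

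For (iii) we read the potential off from the recursive sampler of Anand and Jerrum \cite{AJ}, arranged so that the region which it inspects is dominated independently of the disorder. For the pure model, an expansion valid for all $\beta<\beta_c$ was obtained differently by Ott \cite{Ott}. We need the inequality of Ding, Song and Sun \cite[Theorem 1.1]{DSS}. It implies that, for a ferromagnet on a finite graph, the difference of the magnetizations at a site under plus and minus conditions on a given set is largest when all other fields, finite or infinite, are zero.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\partial=\Lambda_{r+1}\setminus\Lambda_r$ and $m=m_r(\beta)$, with $r$ so large that $m|\partial|<1$. Consider the Ising model on a finite set $W$ at an inverse temperature $\beta'\le\beta$, with some spins pinned. Let $x\in W$ be unpinned. Let $q(\zeta)$ be the probability of $\sigma_x=1$ given the pinned spins and the values $\zeta$ of the unpinned spins in $W\cap(x+\partial)$. It depends only on the data in $x+\Lambda_{r+1}$. By FKG, \cite{DSS} and Griffiths' inequality,
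\[
q(-)\le q(\zeta)\le q(+)\le q(-)+m .
\]
Put $q_0=\min(q(-),1-m)$, so that $0\le q(\zeta)-q_0\le m$.

A \emph{call at $x$} returns $0$ if $x\notin W$, and the pinned value if $x$ is pinned. Otherwise it tosses a fresh coin and returns a spin as follows.
\begin{itemize}
\item With probability $1-m$, it returns $1$ with probability $q_0/(1-m)$.
\item With probability $m$, it makes calls at the sites of $x+\partial$ in lexicographic order, pinning each result for the later ones, and so obtains $\zeta$. It releases these pins, and returns $1$ with probability $(q(\zeta)-q_0)/m$.
\end{itemize}
Toss the coins of all potential calls in advance. The calls made are then contained in a Galton--Watson tree, in which a vertex at $x$ has children at all sites of $x+\partial$ with probability $m$, and none otherwise. This tree does not depend on $W$, on $\beta'$ or on the pins. It is subcritical with bounded offspring, so its size has an exponential moment.

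The output has the correct conditional law. To see this, replace the calls at depth $k$ by exact samples. The output is then exact by induction on the depth, and it changes only if the tree reaches depth $k$. Now let $k\to\infty$.

For a bond $b=(x,x+e_i)$, make a call at $x$, pin the result, and make a call at $x+e_i$. Let $O_b(W,\beta')\in\{0,\pm1\}$ be the product of the two results. Let $\mathcal A_b$ be the union of the boxes $y+\Lambda_{r+1}$ over the positions $y$ of the vertices of the two trees. This set is connected and contains $b$, and its size has an exponential moment. Given the random choices, $O_b$ depends only on $W\cap\mathcal A_b$. Define
\[
U_A(n)=\int_0^\beta\sum_b\E\big[O_b(\{x\in A:n_x=1\},\beta')\,;\ \mathcal A_b=A\big]\,d\beta' .
\]
This potential is translation invariant. For small $\kappa>0$,
\[
\|U\|_\kappa\le\beta\sum_{i=1}^d\E\big[|\mathcal A_{(0,e_i)}|\,e^{\kappa|\mathcal A_{(0,e_i)}|}\big]<\infty .
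\]
The derivative of $\log Z(W)$ in $\beta'$ is $\sum_b\E\,O_b(W,\beta')$. Hence
\[
\log Z(W)=|W|\log2+\sum_AU_A(1_W).
\]
Let $\Phi$ consist of $U$, the bond terms $-\beta\xi_x\xi_y$ and the site terms $n_x\log(2(1-p)/p)$. Its single-site kernels agree with \eqref{kernel} when finitely many sites are occupied, and so everywhere by continuity. Thus $K$ is a Gibbs measure for $\Phi$ \cite[Theorem 1.33]{Geo}.

It remains to remove the noise. For a pattern $\zeta$ on a finite set $\Lambda$ put
\[
\nu(\zeta)=(1-\theta)^{-|\Lambda|}\int\prod_{x\in\Lambda}\big(1_{\{\xi_x=\zeta_x\}}-\theta/3\big)\,K(d\xi).
\]
These numbers are consistent, normalized and translation invariant, and the resampling maps them to the marginals of $K$. We must show that they are nonnegative. Let $H$ be the Hamiltonian of $\Phi$, and put $v=-\theta/(3-\theta)$. By the DLR equations it suffices to show, for all $\zeta\in S^{\Z^d}$, that
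\[
\Xi_\Lambda(\zeta)=\sum_{\xi:\ \xi=\zeta\text{ off }\Lambda}v^{\#\{x:\ \xi_x\ne\zeta_x\}}\,e^{-(H(\xi)-H(\zeta))}>0 .
\]
We use an induction of the kind familiar from the theory of complete analyticity \cite{DS}. Choose $\theta$ so small that $w=|v|e^{2\|\Phi\|_\kappa}$ satisfies $2w<1$ and $(1+2w)/(1-2w)\le e^\kappa$. We claim that $\Xi_\Lambda(\zeta)>0$, and that the associated normalized signed expectation satisfies
\begin{equation}\label{ind}
|\av f_{\Lambda,\zeta}|\le e^{\kappa|A|}\|f\|_\infty\quad\text{whenever $f$ depends only on $\xi_A$.}
\end{equation}
Both claims are trivial for $\Lambda=\emptyset$. Assume them for all smaller sets and all $\zeta$. Take $x\in\Lambda$ and put $\Lambda'=\Lambda\setminus\{x\}$. Splitting according to the value at $x$ gives $\Xi_\Lambda(\zeta)=\Xi_{\Lambda'}(\zeta)(1+\sum_{s\ne\zeta_x}w_s)$, where
\[
w_s=v\,\Big\langle\exp\Big(-\sum_{A\ni x}\big[\Phi_A(\xi^{x,s})-\Phi_A(\xi)\big]\Big)\Big\rangle_{\Lambda',\zeta}.
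\]
Expanding the exponential and using \eqref{ind} for $\Lambda'$ gives $|w_s|\le w$. Hence $\Xi_\Lambda(\zeta)>0$, and
\[
\av f_{\Lambda,\zeta}=\frac{\av f_{\Lambda',\zeta}+\sum_{s\ne\zeta_x}w_s\av f_{\Lambda',\zeta^{x,s}}}{1+\sum_{s\ne\zeta_x}w_s}.
\]
If $A\cap\Lambda=\emptyset$, then \eqref{ind} is trivial. Otherwise choose $x\in A\cap\Lambda$. In each expectation on the right $\xi_x$ is fixed, so $f$ may be regarded as a function on $A\setminus\{x\}$. The quotient is therefore at most $\frac{1+2w}{1-2w}\,e^{\kappa(|A|-1)}\|f\|_\infty$ in absolute value, which proves \eqref{ind}.
\end{proof}

Two questions remain at $\beta=\beta_c$. We have not decided whether a summable representation exists there for $d\ge3$. Nor have we decided whether the absolutely summable potential can be chosen translation invariant, which does not follow from continuity of the kernels alone \cite{BGMMT}. Our results concern exact descriptions of $K$. They leave intact the variational bounds defended in \cite{KM}, and they say nothing about the critical exponents computed in \cite{Kuhn}.

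The objection of \cite{EKM} thus holds precisely below the pure critical temperature. In that range it cannot be met by enlarging the ensemble, and in this respect the quenched measure is further from equilibrium form than the renormalized measures with which it has been compared.

\end{document}
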